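\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp asymptotic expansions for the expected number of real zeros of random polynomials spanned by OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\E_n(\mu)$ be the expected number of real zeros of $\sum_{i=0}^n\eta_i\varphi_i(z)$, where the $\eta_i$ are independent standard Gaussians and the $\varphi_i$ are orthonormal with respect to a conjugate-symmetric measure $\mu$ on the unit circle. Aljubran and Yattselev found a complete asymptotic expansion of $\E_n(\mu)$ for positive analytic weights. We prove that for positive weights of any smoothness $s>0$ the expansion holds up to order $s$, with an optimal remainder. We also obtain a complete expansion for smooth weights with zeros or power singularities, where the constant term changes and oscillating and logarithmic terms appear. Finally, we show that $\E_n(\mu)\sim\frac2\pi\log n$ whenever $\mu$ is given by a positive continuous weight near $\pm1$, that this law can fail in the Szeg\H{o} class, and that $o(|\log\delta|^{-1/2})$ is the exact condition on the modulus of continuity for the constant term to be universal.
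\end{abstract}

\section{Introduction and Main Results}

Kac \cite{Kac} proved that a polynomial of degree $n$ with independent standard real Gaussian coefficients has $(2/\pi+o(1))\log n$ real zeros on average. Wilkins \cite{W} refined this to a complete asymptotic expansion
\begin{equation}\label{wilkins}
\frac2\pi\log N+A_0+\sum_{p\ge1}A_pN^{-p},\qquad N:=n+1.
\end{equation}
The notation $N=n+1$ is kept throughout.

The monomials are orthonormal with respect to the normalized arclength measure $m$ on the unit circle $\T$. More generally, let $\dd\mu=w\,\dd m+\dd\mu_s$ be a finite positive measure on $\T$ with infinite support. \emph{All measures and weights below are symmetric under conjugation.} The orthonormal polynomials $\varphi_k(z)=\kappa_kz^k+\cdots$ and the Verblunsky coefficients $\alpha_k=-\varphi_{k+1}(0)/\kappa_{k+1}$ are then real. We denote by $\E_n(\mu)$ the expected number of real zeros of
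\[
P_n(z)=\eta_0\varphi_0(z)+\cdots+\eta_n\varphi_n(z),
\]
where the $\eta_i$ are independent standard real Gaussians. Put $\varphi_k^*(z)=z^k\varphi_k(1/z)$. Yattselev and Yeager \cite[Theorem~1.1]{YY} showed that
\begin{equation}\label{rice}
\E_n(\mu)=\frac2\pi\int_{-1}^1\frac{\sqrt{1-h_N^2(x)}}{1-x^2}\,\dd x,\qquad
h_N(x):=\frac{(1-x^2)b_N'(x)}{1-b_N^2(x)},\qquad b_N:=\frac{\varphi_N}{\varphi_N^*}.
\end{equation}
They also proved that
\begin{equation}\label{doubling}
\E_n(\mu)\le\frac2\pi\log N+\cO(1)\quad\text{if $\mu$ is doubling on some arcs centered at $1$ and $-1$},
\end{equation}
and that $\E_n(\mu)\sim\frac2\pi\log n$ if $\alpha_k=\cO(k^{-p})$ with $p>3/2$, even after a mass point is added at $1$. Aljubran and Yattselev \cite{AY1} obtained the expansion \eqref{wilkins}, with the same $A_0$, when $\mu_s=0$ and $w$ is positive and analytic on $\T$. In \cite{AY2} they treated constant non-zero $\alpha_k$, for which the leading term is $\frac1\pi\log n$. Our purpose is to remove both analyticity and positivity from the theorem of \cite{AY1}, and to find how much smoothness each term requires.

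The constant terms are expressed through modified Bessel functions. For $a>-1/2$ set
\[
y_a(t):=\frac{I_{a+1/2}(t/2)}{I_{a-1/2}(t/2)},\qquad H_a(t):=\frac{ty_a'(t)}{y_a(t)},\qquad f_a:=\sqrt{1-H_a^2},
\]
\[
\cC(a):=\frac1\pi\left(\log2+\int_0^1\frac{f_a(t)}t\,\dd t+\int_1^\infty\frac{f_a(t)-1}t\,\dd t\right).
\]
Then $H_0(t)=t/\sinh t$ and $A_0=2\cC(0)$. The function $\cC$ is not constant, see Lemma~\ref{lem:bessel}.

Let $\Lambda^s$, $s>0$, be the H\"older--Zygmund class. It consists of the functions on $\T$ that can be uniformly approximated within $\cO(k^{-s})$ by trigonometric polynomials of degree $k$. It is the H\"older class $C^s$ for non-integer $s$, and it contains $C^s$ for integer $s$. Put
\[
\delta_s(N):=\begin{cases}N^{-s}\log N,& s\text{ an odd integer},\\ N^{-s},&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:1}
Let $s>0$ and $\dd\mu=w\,\dd m$, where $w\in\Lambda^s$ is positive. Then there are constants $A_p^\mu$ such that
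\[
\E_n(\mu)=\frac2\pi\log N+A_0+\sum_{1\le p<s}A_p^\mu N^{-p}+\cO\big(\delta_s(N)\big).
\]
In particular, the expansion is complete when $w\in C^\infty$. For $s>1$ and $s>2$, respectively,
\[
A_1^\mu=\frac{\ell_++\ell_-}\pi,\qquad A_2^\mu=A_2-\frac{\ell_+^2+\ell_-^2}{2\pi},\qquad
\ell_\pm:=\int_\T\frac2{|\xi\mp1|^2}\log\frac{w(\pm1)}{w(\xi)}\,\dd m(\xi),
\]
where $A_2$ is the constant from \eqref{wilkins}.
\end{theorem}

Next we let the weight vanish or blow up. Let $Z\subset\T$ be a finite conjugate-symmetric set that contains $\pm1$, and let
\begin{equation}\label{jacobi}
w(\xi)=g(\xi)\prod_{\zeta\in Z}|\xi-\zeta|^{2a_\zeta},\qquad a_\zeta=a_{\bar\zeta}>-1/2,\qquad 0<g\in C^\infty(\T).
\end{equation}
Zero exponents are allowed. Every $C^\infty$ weight whose zeros have finite order is of this form, and hence so is every real-analytic weight. Let $\cA$ be the algebra of sequences, indexed by $N$, that are polynomials in the numbers $\zeta^N$, $\zeta\in Z$.

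\begin{theorem}\label{thm:2}
Let $\dd\mu=w\,\dd m$ with $w$ as in \eqref{jacobi}. There are sequences $A_p^\mu,B_p^\mu\in\cA$ such that, for every $M\geq1$,
\[
\E_n(\mu)=\frac2\pi\log N+\cC(a_1)+\cC(a_{-1})+\sum_{p=1}^{M-1}\frac{A_p^\mu(N)+B_p^\mu(N)\log N}{N^p}+\cO\left(\frac{\log N}{N^M}\right).
\]
Here $B_1^\mu=0$, and all $B_p^\mu$ vanish if $a_1=a_{-1}=0$. If $Z=\{1,-1\}$, then $B_2^\mu(N)=\frac2\pi(-1)^Na_1a_{-1}$.
\end{theorem}

For instance, the analytic weight $w(e^{i\theta})=\sin^2\theta$ produces the term $\frac2\pi(-1)^NN^{-2}\log N$.

The first two terms need smoothness only near $\pm1$. By a modulus of continuity we mean a concave non-decreasing function $\omega\not\equiv0$ with $\omega(0+)=0$. We write $g\in H^\omega$ if $|g(\xi)-g(\xi')|\le C\omega(|\xi-\xi'|)$. Recall that $\mu$ is called regular if $\kappa_n^{1/n}\to1$. This holds if $\alpha_n\to0$, which by Rakhmanov's theorem holds if $w>0$ almost everywhere.

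\begin{theorem}\label{thm:3}
Suppose that for $\zeta=1$ and $\zeta=-1$ there is an arc centered at $\zeta$ on which $\dd\mu=|\xi-\zeta|^{2a_\zeta}g\,\dd m$, where $a_\zeta>-1/2$ and $0<g\in H^\omega$. Set
\[
\mathcal R_n:=\E_n(\mu)-\frac2\pi\log N-\cC(a_1)-\cC(a_{-1}).
\]
\begin{enumerate}
\item[(i)] With no assumption on $\mu$ outside the arcs, $\mathcal R_n=\cO\big(1+\omega^2(1/N)\log N\big)$. In particular, $\E_n(\mu)\sim\frac2\pi\log n$.
\item[(ii)] If $\alpha_n\to0$, then $\mathcal R_n=o(1)+\cO\big(\omega^2(1/N)\log N\big)$.
\item[(iii)] If $\mu$ is regular, then $\limsup\mathcal R_n\le0$, and $\mathcal R_n\to0$ implies $\alpha_n\to0$.
\end{enumerate}
\end{theorem}

A continuous function on a closed arc belongs to some $H^\omega$, so the leading term requires only continuity of $g$. If $\omega(\delta)=o(|\log\delta|^{-1/2})$ and $\mu$ is regular, then $\mathcal R_n\to0$ if and only if $\alpha_n\to0$. The last theorem shows that the smoothness hypotheses are optimal.

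\begin{theorem}\label{thm:4}
In the following statements $\dd\mu=w\,\dd m$.
\begin{enumerate}
\item[(a)] For every $s>0$ there is a positive $w\in\Lambda^s$ such that $\E_n(\mu)-\frac2\pi\log N-\Pi(1/N)$ is not $o(\delta_s(N))$ for any polynomial $\Pi$.
\item[(b)] If $\omega^2(1/N)\log N\not\to0$, then there is a positive $w\in H^\omega$ with $\liminf\big(\E_n(\mu)-\frac2\pi\log N\big)<A_0$.
\item[(c)] There is a weight $1/2\le w\le2$, of class $C^\infty$ on $\T\setminus\{1\}$, with $\liminf\E_n(\mu)/\log n<2/\pi$.
\end{enumerate}
\end{theorem}

Thus $\E_n(\mu)=\frac2\pi\log N+A_0+o(1)$ holds for all positive $w\in H^\omega$ exactly when $\omega(\delta)=o(|\log\delta|^{-1/2})$, and Kac's law does not extend to the Szeg\H{o} class. Optimality here refers to classes of weights. We do not characterize the individual measures that admit an expansion.

Several ingredients are borrowed. Rescaling by $1/N$ near $\pm1$ is the starting point of \cite{W,AY1}. The case $x=0$ of Lemma~\ref{lem:test} is a version of the argument by which M\'at\'e, Nevai, and Totik \cite{MNT1} proved Rakhmanov's theorem. Lemma~\ref{lem:inner} uses the usual localization of Christoffel functions, cf.\ \cite{MNT2}. Lemma~\ref{lem:rh} adapts to smooth $g$ the Riemann--Hilbert analysis carried out for analytic $g$ by Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS}, see also \cite{KMVV}.

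\section{Auxiliary Estimates}

Let $\check\mu$ be the image of $\mu$ under $\xi\mapsto-\xi$. By \eqref{rice},
\begin{equation}\label{half}
\begin{gathered}
\E_n(\mu)=\E_n^+(\mu)+\E_n^+(\check\mu),\\
\E_n^+(\mu):=\frac2\pi\int_0^1\frac{\sqrt{1-h_N^2(x)}}{1-x^2}\,\dd x=\frac1\pi\int_0^\infty\frac{\sqrt{1-h_N^2(e^{-u})}}{\sinh u}\,\dd u .
\end{gathered}
\end{equation}
The hypotheses of Theorems~\ref{thm:1}--\ref{thm:3} are preserved by this reflection, so it suffices to study $\E_n^+$. Multiplying $\mu$ by a constant does not change $h_N$.

We use the following standard facts \cite{S}. The Szeg\H{o} recurrence gives
\begin{equation}\label{rec}
\sqrt{1-\alpha_k^2}\,\varphi_{k+1}^*=(1-\alpha_kzb_k)\varphi_k^*,\qquad b_{k+1}=\frac{zb_k-\alpha_k}{1-\alpha_kzb_k},\qquad h_N(0)=-\alpha_{n-1}.
\end{equation}
The measures $\mu$ and $|\varphi_k|^{-2}\dd m$ have the same moments of order at most $k$. If $q$ is a real polynomial of degree at most $N$ without zeros in $|z|\le1$, then $b_N(z)=z^Nq(1/z)/q(z)$ for the measure $|q|^{-2}\dd m$.

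Let $\cP_n$ be the space of real polynomials of degree at most $n\ge1$. Let $\cP_n^\pm$ be the subspaces on which $z^np(1/z)=\pm p(z)$, and put
\[
K_n^\pm(x;\mu):=\max\big\{p^2(x):\ p\in\cP_n^\pm,\ \|p\|_{L^2(\mu)}=1\big\}.
\]

\begin{lemma}\label{lem:comp}
For $x\in(-1,1)$,
\begin{equation}\label{hK}
h_N=\frac{K_n^+-K_n^-}{K_n^++K_n^-},\qquad K_n^++K_n^-=\frac{(\varphi_N^*)^2-\varphi_N^2}{1-x^2}.
\end{equation}
If $e^{-\delta}\nu\le\mu\le e^\delta\nu$ with $\delta\le1$, then the values of $\sqrt{1-h_N^2(x)}$ for $\mu$ and $\nu$ differ by a factor of at most $e^\delta$, and
\begin{equation}\label{comp}
|\E_n^+(\mu)-\E_n^+(\nu)|\le\delta\int_0^1\frac{|h_N(x;\nu)|\sqrt{1-h_N^2(x;\nu)}}{1-x^2}\,\dd x+2\delta^2\E_n^+(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The involution $p\mapsto z^np(1/z)$ is an isometry of $\cP_n$, so $\cP_n=\cP_n^+\oplus\cP_n^-$ orthogonally. Compute the reproducing kernel $K(x,y)$ of $\cP_n$ in an orthonormal basis adapted to this splitting. This gives $K(x,x)=K_n^++K_n^-$ and $x^nK(x,1/x)=K_n^+-K_n^-$. By the Christoffel--Darboux formula,
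\[
K(x,y)=\frac{\varphi_N^*(x)\varphi_N^*(y)-\varphi_N(x)\varphi_N(y)}{1-xy},\qquad
y^nK(x,1/y)=\varphi_N^*(x)\varphi_N^*(y)\frac{b_N(y)-b_N(x)}{y-x}.
\]
Letting $y\to x$ proves \eqref{hK}. Hence $h_N=\tanh\theta$ and $\sqrt{1-h_N^2}=\sech\theta$, where $\theta=\frac12\log(K_n^+/K_n^-)$. Passing from $\nu$ to $\mu$ changes $\theta$ by at most $\delta$. The remaining claims follow from $|(\log\sech)'|\le1$ and from Taylor's formula with $|\sech''|\le\sech$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $x\in(-1,1)$ and $\mathsf P_x(\xi):=(1-x^2)/|1-x\xi|^2$. If $r(z)=(1-xz)r_1(z)$, where $r_1$ is a polynomial of degree at most $n-1$, then
\[
h_N^2(x)\le12\left(\int\big(|r|\sqrt w-\sqrt{\mathsf P_x}\big)^2\dd m+\int|r|^2\dd\mu_s\right).
\]
\end{lemma}

\begin{proof}
First let $x=0$. Write $r=cr_0$ with $c\ge0$ and $\|r_0\|_{L^2(\mu)}=1$. Put $\phi=|r_0|\sqrt w$ and $I=\int\phi\,\dd m\le1$. The quantity in parentheses equals $c^2-2cI+1\ge1-I^2$.

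Let $v=|\varphi_{n-1}/\varphi_n|$. In the factorization $\phi=|r_0/\varphi_{n-1}|\cdot(|\varphi_n|\sqrt w)\cdot v$, the first two factors have $L^2(m)$ norm at most one, and so does $\phi$. Two applications of H\"older's inequality give
\[
I^3\le\Big(\int\phi^{1/2}\dd m\Big)^2\le\int v\,\dd m .
\]
By \eqref{rec}, $v^2=\sum_{k\in\mathbb Z}\alpha_{n-1}^{|k|}(zb_{n-1})^k$ on $\T$. Therefore $\int v^2\dd m=1$ and $\alpha_{n-1}=\int zb_{n-1}(v^2-1)\,\dd m$. By the Cauchy--Schwarz inequality,
\[
h_N^2(0)=\alpha_{n-1}^2\le\|v-1\|_2^2\,\|v+1\|_2^2=4-4\Big(\int v\,\dd m\Big)^2\le4(1-I^6)\le12(1-I^2).
\]

For general $x$ let $\psi(z)=(z-x)/(1-xz)$, and let $\tilde\mu$ be the image of $|1-x\xi|^{2n}\dd\mu$ under $\psi$. The map $\tilde p\mapsto(1-xz)^n\tilde p(\psi(z))$ is an isometry from $\cP_n\subset L^2(\tilde\mu)$ onto $\cP_n\subset L^2(\mu)$, and it preserves $\cP_n^\pm$. Thus $h_N(x;\mu)=h_N(0;\tilde\mu)$ by \eqref{hK}. Polynomials of degree at most $n-1$ are mapped onto the polynomials $r$ in the statement. Since $|\psi'|=\mathsf P_x$ on $\T$, a change of variables finishes the proof.
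\end{proof}

For $a>-1/2$ define, with principal branches,
\[
i_\pm(t):=\sqrt\pi\,t^{1/2-a}I_{a\mp1/2}(t/2),\qquad k_\pm(t):=\sqrt{t/\pi}\,e^{t/2}K_{a\mp1/2}(t/2).
\]
The functions $i_\pm$ are entire, $i_+$ is even, $i_-$ is odd, and $y_a=i_-/i_+$. In this notation the classical connection formula, Wronskian, and Hankel expansion \cite{Wat} read
\begin{gather}
i_\pm(t)=t^{-a}e^{t/2}k_\pm(-t)\pm(-t)^{-a}e^{-t/2}k_\pm(t),\qquad t\notin\R,\label{conn}\\
i_+k_-+i_-k_+=2t^{-a}e^{t/2},\label{wron}\\
k_\pm(t)\sim1+(a^2\mp a)t^{-1}+\cdots,\qquad t\to\infty,\quad|\arg t|\le\pi.\label{hankel}
\end{gather}

\begin{lemma}\label{lem:bessel}
The functions $y_a(t)/t$, $1+H_a(t)$, and $(1-H_a(t))/t^2$ are even, analytic, and positive on $\R$. As $t\to\infty$ in $|\arg t|\le\pi/4$, the functions $y_a$ and $H_a$ have asymptotic series in $1/t$ with constant terms $1$ and $0$, respectively. Moreover, $\cC(a)\to-\infty$ as $a\to\infty$.
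\end{lemma}

\begin{proof}
Let $j_1<j_2<\cdots$ be the positive zeros of $J_{a-1/2}$. The Mittag-Leffler expansion $y_a(t)=\sum_k4t/(t^2+4j_k^2)$ shows that $(1-H_a(t))/t^2$ is a convex combination of the numbers $2/(t^2+4j_k^2)$. This gives the first claim. The second follows from \eqref{conn} and \eqref{hankel}. Finally, $f_a(t)\le\min\{1,t/j_1\}$, whence $\pi\cC(a)\le1+\log(2/j_1)\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

We regard the integral in \eqref{half} as a holomorphic function of $1/N$ and of the rescaled Blaschke product. Let $\Omega=\{t\in\mathbb C:\operatorname{dist}(t,[0,\infty))<2\}$. Let $X$ be the Banach space of holomorphic functions on $\Omega$ with finite norm $\|v\|=\sup_\Omega|v(t)|e^{-\operatorname{Re}t/2}$.

\begin{lemma}\label{lem:F}
There is a bounded holomorphic function $\cF(\varepsilon,v)$ on a neighborhood of the origin in $\mathbb C\times X$, even in $\varepsilon$ and with $\cF(0,0)=\cC(0)$, that has the following property. Suppose that $L>0$, that $(1/L,v)$ lies in this neighborhood, that $v$ is real on the real axis, and that $(1+v(t))(1+v(-t))=1$ for $|t|<2$. Define $b(e^{-t/L})=e^{-t}(1+v(t))$ and $h=(1-x^2)b'/(1-b^2)$. Then
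\begin{equation}\label{F}
\frac2\pi\int_0^1\frac{\sqrt{1-h^2}}{1-x^2}\,\dd x=\frac1\pi\log L+\cF(1/L,v),\qquad \int_0^1\frac{|h|\sqrt{1-h^2}}{1-x^2}\,\dd x\le C,
\end{equation}
with an absolute constant $C$. The functional $\mathcal L:=\partial_v\cF(0,0)$ satisfies $\mathcal L(t)=-1/\pi$. Moreover, $\mathcal Lv>0$ if $v$ is odd and $\cO(t^3)$ near zero and is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\sigma(t)=\sinh(\varepsilon t)/\varepsilon$. Let $B(t)=e^{-t}(1+v(t))$ for $t\ge1$ and $B(t)=e^{-\psi(t)}$ for $0\le t<1$, where $\psi(t)=t-\frac12\log\frac{1+v(t)}{1+v(-t)}$. Put $H=-2\sigma B'/(1-B^2)$ and
\[
\pi\cF(\varepsilon,v):=\log\Big(\varepsilon\coth\frac\varepsilon2\Big)+\int_0^1\sqrt{\frac{1-H^2}{t^2}}\,\frac{t\,\dd t}\sigma-\int_1^\infty\frac{H^2/\sigma}{1+\sqrt{1-H^2}}\,\dd t .
\]
On $[0,1)$ we have $H=\sigma\psi'/\sinh\psi$. This expression is even and holomorphic in $|t|\le3/2$ and equals $1$ at zero. It tends uniformly to $H_0$ as $(\varepsilon,v)\to0$. Hence $(1-H^2)/t^2$ is uniformly close to the positive function $f_0^2/t^2$ on $[0,1]$.

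On $[1,\infty)$ we have $|B|\le1/2$, $|B'|\le Ce^{-t/2}$, and $|\sigma|\le te^{t/4}$ when $(\varepsilon,v)$ is small. Thus $H$ is uniformly close to $H_0\le1/\sinh1<1$, while $H/\sigma=\cO(e^{-t/2})$. Both integrands are therefore holomorphic in $(\varepsilon,v)$ and have fixed integrable majorants. So $\cF$ is holomorphic.

Under the hypotheses on $v$, the two formulas for $B$ agree and $H(t)=h(e^{-t/L})$ for $\varepsilon=1/L$. Now \eqref{F} follows from $2|\dd x|/(1-x^2)=\dd t/\sigma$ and $\int_1^\infty\dd t/\sigma=\log\coth(\varepsilon/2)$.

For odd $v$, the derivative of $H$ at the origin in the direction $v$ is $-t(v/\sinh t)'$. Hence
\[
\pi\mathcal Lv=\int_0^\infty\frac{H_0}{f_0}\Big(\frac v{\sinh t}\Big)'\dd t .
\]
For $v=t$ the integrand is $-f_0'$. The last claim follows by integrating by parts, because $H_0/f_0$ is strictly decreasing.
\end{proof}

Let
\begin{equation}\label{Q}
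Q(z):=\exp\left(-\frac12\int\frac{\xi+z}{\xi-z}\log w(\xi)\,\dd m(\xi)\right),\qquad |z|<1,
\end{equation}
so that $w=|Q|^{-2}$ on $\T$. The class $\Lambda^s$ is preserved by harmonic conjugation and by composition with smooth functions, see \cite[Chapter~III]{Z}. Hence $Q\in\Lambda^s$. Its de la Vall\'ee Poussin means provide real polynomials $q_l$ with
\begin{equation}\label{ql}
\deg q_l\le2^l,\qquad\|q_l-Q\|_\infty=\cO(2^{-ls}).
\end{equation}

For a real polynomial $q$ of degree at most $N/4$, put $v_N(t):=q(e^{t/N})/q(e^{-t/N})-1$. Suppose that $\delta=\|q-Q\|_\infty$, $\|v_N\|$, and $1/N$ are small. Applying \eqref{comp} and \eqref{F} to $\dd\nu=|q|^{-2}\dd m$ gives
\begin{equation}\label{master}
\E_n^+(\mu)=\frac1\pi\log N+\cF(1/N,v_N)+\cO\big(\delta+\delta^2\log N\big).
\end{equation}

Write $\partial=z\,\dd/\dd z$ and $S(u)=\sum_{j<s}\partial^jQ(1)u^j/j!$. Let $R(u)$ be the sum of the terms of degree less than $s$ in the Taylor series of $S(u)/S(-u)-1$.

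\begin{lemma}\label{lem:v}
Let $q=q_l$ satisfy \eqref{ql}, where $N/8<2^l\le N/4$. If $s$ is not an odd integer, then $\|v_N-R(t/N)\|=\cO(N^{-s})$. If $s$ is an odd integer, then
\[
\big\|v_N-R(t/N)-2\gamma_N(t/N)^s\big\|=\cO(N^{-s}),\qquad\gamma_N:=\frac{\partial^sq(1)}{s!\,Q(1)}=\cO(\log N).
\]
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|\partial^j(q_{i+1}-q_i)\|_\infty=\cO(2^{i(j-s)})$. Summing over $i$, we get $\|\partial^j(q-Q)\|_\infty=\cO(N^{j-s})$ for $j<s$. Likewise, $\|\partial^jq\|_\infty$ is $\cO(\log N)$ for $j=s$ and $\cO(N^{j-s})$ for $j>s$. Also $|\partial^jq(z)|\le\|\partial^jq\|_\infty\max\{1,|z|\}^{N/4}$. For $t\in\Omega$ and $u=t/N$, Taylor's formula yields
\[
q(e^{\pm u})=S(\pm u)+Q(1)\gamma_N(\pm u)^s+\cO\big(N^{-s}(1+|t|)^{s+1}e^{\operatorname{Re}t/4}\big).
\]
Here and in the next formula, the terms with $\gamma_N$ are present only for integer $s$. Multiplying out, we find
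\[
q(e^u)-q(e^{-u})\Big(1+R(u)+\gamma_N\big(u^s-(-u)^s\big)\Big)=\cO\big(N^{-s}(1+|t|)^{2s+1}e^{\operatorname{Re}t/4}\big).
\]
Finally, $|q(e^{-u})|$ is bounded below on $\Omega$ for large $N$. For $\operatorname{Re}t\ge0$ this holds because $q$ is close to $Q$, and for $|t|<2$ it follows from the Taylor formula above. Dividing by $q(e^{-u})$ proves the lemma.
\end{proof}

Since $\cF$ is Lipschitz near the origin, \eqref{master} and Lemma~\ref{lem:v} give
\[
\E_n^+(\mu)=\frac1\pi\log N+\mathcal G(1/N)+\cO(\delta_s(N)),\qquad\mathcal G(\varepsilon):=\cF(\varepsilon,R(\varepsilon t)).
\]
The function $\mathcal G$ is holomorphic at zero and $\mathcal G(0)=A_0/2$. Together with \eqref{half}, this proves the expansion.

It remains to compute $A_1^\mu$ and $A_2^\mu$. Let $s>1$. By symmetry, $\log(w(\xi)/w(1))=\cO(|\xi-1|^{1+\eta})$ for some $\eta>0$. Differentiating \eqref{Q} and letting $z\to1^-$, we get $2Q'(1)/Q(1)=-\ell_+$ by dominated convergence. As $\log(S(u)/S(-u))$ is odd, $1+R(u)-e^{-\ell_+u}$ is $\cO(u^2)$, and it is $\cO(u^3)$ if $s>2$. Apply \eqref{F} to $b(x)=x^{N+\ell_+}$, once with $L=N$ and once with $L=N+\ell_+$. This gives
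\[
\cF\big(1/N,e^{-\ell_+t/N}-1\big)=\frac1\pi\log\Big(1+\frac{\ell_+}N\Big)+\cF\Big(\frac1{N+\ell_+},0\Big).
\]
By evenness and the case $\mu=m$, we have $2\cF(\varepsilon,0)=A_0+A_2\varepsilon^2+\cO(\varepsilon^4)$. Expanding, and adding the contribution of $\check\mu$, gives the stated formulas. \qed

\section{Proof of Theorem~\ref{thm:2}}

In this section, $\sim$ means that for every $M$ all sufficiently long partial sums approximate the left-hand side within $\cO(N^{-M})$, uniformly on the set indicated. We write $\cO(N^{-\infty})$ for a quantity that is $\cO(N^{-M})$ for every $M$.

Define $Q$ by \eqref{Q} with $g$ in place of $w$, and let $q$ be its Taylor polynomial at the origin of degree $\lfloor\sqrt N\rfloor$. The coefficients of $Q$ decay faster than any power. Hence each derivative of $q-Q$ is $\cO(N^{-\infty})$ in $|z|\le1$. Moreover, $q$, $1/q$, and each of their derivatives are bounded in $|z|\le e^{10/\sqrt N}$, uniformly for large $N$. By Lemma~\ref{lem:comp}, replacing $g$ with $|q|^{-2}$ changes $\E_n^+\le n$ by $\cO(N^{-\infty})$. We make this replacement from now on. Then $w=D\tilde D$ on $\T$, where
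\[
D(z):=q(z)^{-1}\prod_{\zeta\in Z}(1-z/\zeta)^{a_\zeta},\qquad\tilde D(z):=D(1/z).
\]
Let $\Phi$ be the orthogonal polynomial of degree $N$ with leading coefficient $q(0)$. The next two lemmas do not use the assumption $-1\in Z$.

\begin{lemma}\label{lem:rh}
\textup{(a)} For $|z|\le e^{-1/(2\sqrt N)}$,
\[
D(z)\Phi(z)\sim\sum_{k\ge1}G_k(z)N^{-k},\qquad D(z)\Phi^*(z)\sim1+\sum_{k\ge1}F_k(1/z)N^{-k}.
\]
Here $F_k,G_k$ are linear combinations, with coefficients in $\cA$, of the functions $(z-\zeta)^{-j}$ with $1\le j\le k$ and $a_\zeta\ne0$. Moreover, $G_1(z)=\sum_\zeta a_\zeta\chi_\zeta\zeta^N/(1-z/\zeta)$ with constants $\chi_\zeta$ such that $\chi_{\pm1}=1$.

\textup{(b)} For $|u|\le3/\sqrt N$, $t=Nu$, and $a=a_1$,
\[
N^{-a}e^{t/2}\Phi(e^{-u})=U_+(u)i_+(t)+U_-(u)i_-(t),\qquad U_\pm(u)\sim\sum_{j,k\ge0}c^\pm_{jk}u^jN^{-k}.
\]
Here $U_\pm$ are holomorphic, $c_{jk}^\pm\in\cA$, and $c_{00}^\pm=\pm c$ for a constant $c>0$.

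\textup{(c)} If $w=|1-\xi|^{2a}$, then $c=1/2$ and $\int|\Phi|^2w\,\dd m=1+\cO(1/N)$. In this case $\Phi$ is bounded, uniformly in $N$, on compact subsets of $\T\setminus\{1\}$.
\end{lemma}

\begin{proof}
Take $\varrho=1/(10\sqrt N)$ when proving (a), and $\varrho=2/\sqrt N$ otherwise.

\emph{Step 1: splitting $\Phi$.} By orthogonality,
\[
\Gamma(z):=\frac1{2\pi i}\int_\T\frac{\xi^{-N}\Phi(\xi)w(\xi)}{\xi-z}\,\dd\xi=\cO(z^{-N-1}),\qquad z\to\infty .
\]
Put $F=\Gamma/D$ in $|z|<1$ and $G=-z^N\Gamma/\tilde D$ in $|z|>1$. The Plemelj formula gives
\begin{equation}\label{split}
\Phi=z^NF/\tilde D+G/D
\end{equation}
on $\T\setminus Z$. This identity continues $F$ analytically to $|z|<e^{4\varrho}$ with the segments $\zeta[1,e^{4\varrho})$ removed. It continues $G$ to $|z|>e^{-4\varrho}$ with the segments $\zeta(e^{-4\varrho},1]$ removed. Set $F=z^{-N}\tilde D\Phi$ for $|z|>e^{4\varrho}$ and $G=D\Phi$ for $|z|<e^{-4\varrho}$. Then $(F,G)\to(1,0)$ at infinity.

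Let $\Delta_\zeta=\{|z-\zeta|<3\varrho\}$. Outside these disks, the vector $(F,G)$ jumps only across the circles $|z|=e^{\pm4\varrho}$ and across the remaining parts of the segments. By \eqref{split}, the jump matrices are triangular with unit diagonal. Their off-diagonal entries are $\cO(N^Ce^{-2N\varrho})=\cO(N^{-\infty})$.

\emph{Step 2: the singular points.} Fix $\zeta\in Z$. Write $a=a_\zeta$, $z=\zeta e^{-u}$, and $t=Nu$, where $|u|<4\varrho$. Then $D=u^ad(u)$ and $\tilde D=(-u)^a\tilde d(u)$. The functions $d^{\pm1},\tilde d^{\pm1}$ are holomorphic, and each of their derivatives is bounded uniformly in $N$. Their Taylor coefficients are constants up to $\cO(N^{-\infty})$. Put
\[
E:=\begin{pmatrix}\zeta^{-N}\tilde d&0\\0&d\end{pmatrix},\qquad
\Psi(t):=\begin{pmatrix}k_+(t)&k_+(-t)\\-k_-(t)&k_-(-t)\end{pmatrix}.
\]
By \eqref{conn} and \eqref{wron}, $\det\Psi=2$. Define $(\hat F,\hat G)=(F,G)E^{-1}$ and $(U_+,U_-)=(\hat F,\hat G)\Psi^{-1}$. By \eqref{split} and \eqref{conn},
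\begin{equation}\label{local}
\hat\Phi:=N^{-a}e^{t/2}\Phi=(-t)^{-a}e^{-t/2}\hat F+t^{-a}e^{t/2}\hat G=U_+i_++U_-i_- .
\end{equation}
Solving for $U_\pm$ with the help of \eqref{wron}, we get
\[
2U_\pm=t^ae^{-t/2}\big(\hat\Phi k_\mp(t)\pm\hat Fi_\mp(t)\big)=\pm(-t)^ae^{t/2}\big(\hat\Phi k_\mp(-t)\pm\hat Gi_\mp(-t)\big).
\]
The first expression is holomorphic off $u\le0$, and the second is holomorphic off $u\ge0$. So zero is an isolated singularity of $U_\pm$. For fixed $N$ and $t\to0$, both $\Gamma$ and $t^ak_\pm(t)$ are $o(1/|t|)$, because $2a>-1$. Using the first expression for $\operatorname{Re}t\ge0$ and the second for $\operatorname{Re}t\le0$, we see that $U_\pm=o(1/|t|)$. The singularity is therefore removable.

Let $\Psi_0=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. Define $W=(U_+,U_-)\Psi_0E$ in each $\Delta_\zeta$, and $W=(F,G)$ elsewhere. On $\partial\Delta_\zeta$, oriented clockwise, $W_+=W_-J$. By \eqref{hankel},
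\[
J=E^{-1}\Psi_0^{-1}\Psi(Nu)E\sim I+\sum_{k\ge1}J_kN^{-k},\qquad J_k=u^{-k}E^{-1}\Psi_kE,\qquad\Psi_1=\begin{pmatrix}a^2&a\\-a&-a^2\end{pmatrix},
\]
where the matrices $\Psi_k$ are constant. If $a=0$, then $J=I$.

\emph{Step 3: the expansion.} Set $W_0=W_0^\zeta=(1,0)$. For $k\geq1$, let $W_k$ be the sum over $\zeta\in Z$ of the principal parts at $z=\zeta$ of $\sum_{j=1}^kW_{k-j}^\zeta J_j$, and put
\[
W_k^\zeta:=W_k-\sum_{j=1}^kW_{k-j}^\zeta J_j\quad\text{in }\Delta_\zeta .
\]
By induction, $W_k^\zeta$ is holomorphic, each of its derivatives is bounded uniformly in $N$, and its Taylor coefficients belong to $\cA$ up to $\cO(N^{-\infty})$. Up to the same error, $W_k=(F_k,G_k)$ has the form stated in (a). Here $\chi_\zeta=\lim_Nd(0)/\tilde d(0)$. This equals $1$ for $\zeta=\pm1$, since then $\tilde d(u)=d(-u)$.

Let $V=W-\sum_{k\le M}W_kN^{-k}$, with $W_k^\zeta$ in place of $W_k$ inside $\Delta_\zeta$. Then $V$ is bounded and vanishes at infinity. On the whole jump contour $\Sigma$, with $J$ now denoting the jump matrix of $W$,
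\[
V_+-V_-=V_-(J-I)+\cO(\varrho^{M+1}),\qquad J-I=\cO(\varrho).
\]
The contour consists of a fixed number of circles and segments. Hence the Cauchy operators on $L^2(\Sigma)$ are bounded uniformly in $N$. Since $V$ is the Cauchy integral of its jump, it follows that $\|V_+-V_-\|_{L^2(\Sigma)}=\cO(\varrho^{M+1})$. Therefore $V=\cO(\varrho^M)$ at distance at least $\varrho/2$ from $\Sigma$.

For $z$ as in (a) we have $D(z)\Phi(z)=G(z)$ and $D(z)\Phi^*(z)=F(1/z)$, which proves (a). Claim (b), with $c=\lim_N1/(2\tilde d(0))$, follows from \eqref{local}, the identity $(U_+,U_-)=WE^{-1}\Psi_0^{-1}$, and Taylor's formula. For (c) take $Z=\{1\}$ and $q=1$. Then $\tilde d(0)=1$ and $\int|\Phi|^2w\,\dd m=F(0)=1+\cO(1/N)$. The boundedness of $\Phi$ follows from \eqref{split}.
\end{proof}

Consider the even real-analytic functions on $\R$ that have a termwise differentiable asymptotic series in $t^k,t^{k-1},\dots$ as $t\to+\infty$. Let $\cS_k$ be their linear span over $\cA$. Clearly $\cS_j\cS_k\subset\cS_{j+k}$, and $t\,\dd/\dd t$ maps $\cS_k$ into itself.

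\begin{lemma}\label{lem:h}
Let $a=a_1$. For $0\le x\le e^{-1/\sqrt N}$,
\begin{equation}\label{outer}
h_N(x)\sim\sum_{k\ge1}R_k(x)N^{-k},\qquad R_1=(1-x^2)G_1'.
\end{equation}
Each $R_k$ is a linear combination over $\cA$ of fixed rational functions that have no pole in $[0,1)$ and a pole of order at most $k$ at $1$. If $a=0$, then $R_k(1)=0$. For $0<t\le2\sqrt N$,
\begin{equation}\label{inner}
\frac{1\pm h_N(e^{-t/N})}{1\pm H_a(t)}\sim1+\sum_{k\ge1}\beta_k^\pm(t)N^{-k},\qquad\beta_k^\pm\in\cS_k .
\end{equation}
\end{lemma}

\begin{proof}
In all the series below the $k$-th term is $\cO(N^{-k/2})$ on the relevant set. Hence the series can be multiplied and substituted into analytic functions. To get \eqref{outer}, divide the two expansions in Lemma~\ref{lem:rh}(a) and substitute the result into \eqref{rice}. Differentiation is justified by Cauchy's estimates.

For \eqref{inner}, put $\phi(u)=e^{Nu/2}\Phi(e^{-u})$, so that $b_N(e^{-u})=\phi(u)/\phi(-u)$. Denote even and odd parts by the superscripts $e$ and $o$. By Lemma~\ref{lem:rh}(b),
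\[
Y(t):=\frac{1-b_N(e^{-t/N})}{1+b_N(e^{-t/N})}=-\frac{\phi^o}{\phi^e}=y_a\cdot\frac{-U_-^e-U_+^o/y_a}{U_+^e+U_-^oy_a}.
\]
By Lemma~\ref{lem:bessel}, $t^j\in\cS_j$ for even $j$, and $t^jy_a^{\pm1}\in\cS_j$ for odd $j$. Since $u=t/N$, the last fraction has an expansion with leading term $1$ and with the coefficient of $N^{-k}$ in $\cS_k$. It holds in a complex neighborhood of $[-2\sqrt N,2\sqrt N]$ of fixed width.

Now $h_N(e^{-t/N})=N\sinh(t/N)\,Y'(t)/Y(t)$. So $h_N(e^{-t/N})-H_a(t)$ has an expansion of the same kind with leading term $0$. Its terms and remainders are even and vanish at $t=0$. By the maximum principle, the expansion can be divided by $t^2$ near zero. In view of Lemma~\ref{lem:bessel} it can be divided by $1\pm H_a$, which gives \eqref{inner}.
\end{proof}

We split the last integral in \eqref{half} at $u_0=\lambda/\sqrt N$, where $\lambda\in[1,2]$ is a free parameter. By \eqref{inner}, the part over $(0,u_0)$ has the expansion
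\[
\sum_{k\ge0}N^{-k}\int_0^{Nu_0}\frac{f_a(t)}t\beta_k(t)\,\dd t,\qquad\beta_0=1,\quad\beta_k\in\cS_k .
\]
The $k$-th integral equals $c_k+c_k'\log(Nu_0)$ plus an asymptotic series in non-zero integer powers of $Nu_0$. Here $c_k,c_k'\in\cA$ and $c_0=\pi\cC(a)-\log2$.

By \eqref{outer}, $\sqrt{1-h_N^2}\sim\sum_{k\geq0}T_kN^{-k}$ on the remaining part. Here $T_0=1$, $T_1=0$, $T_2=-R_1^2/2$, and $T_k$ has a pole of order at most $k$ at $1$. The integral $\int_{u_0}^\infty T_k(e^{-u})\,\dd u/\sinh u$ equals $e_k-e_k'\log u_0$ plus a Laurent series in $u_0$ without constant term, where
\[
e_k\in\cA,\qquad e_0=\log2,\qquad e_k'=\operatorname*{Res}_{u=0}\frac{T_k(e^{-u})}{\sinh u}\in\cA .
\]
Hence for every $M$ there is an $M'$ such that, uniformly in $\lambda$,
\[
\pi\E_n^+(\mu)=\sum_{k=0}^{M'}\frac{c_k+e_k+c_k'\log N+(c_k'-e_k')\log u_0}{N^k}+\sum_{0<|j|\le M'}\tau_j(N)\lambda^j+\cO(N^{-M})
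\]
with some numbers $\tau_j(N)$. The left-hand side does not depend on $\lambda$, and the functions $1$, $\log\lambda$, $\lambda^j$ ($j\neq0$) are linearly independent on $[1,2]$. Therefore each $\tau_j(N)$ and the sum $\sum_k(c_k'-e_k')N^{-k}$ are $\cO(N^{-M})$. Thus
\[
\pi\E_n^+(\mu)=\log N+\pi\cC(a_1)+\sum_{k=1}^{M-1}\frac{c_k+e_k+e_k'\log N}{N^k}+\cO\big(N^{-M}\log N\big).
\]
The same holds for $\check\mu$, with the same algebra $\cA$ because $-1\in Z$. This proves the expansion.

Clearly $e_1'=0$. If $a_1=0$, then $T_k(1)=0$ and so $e_k'=0$ for all $k\ge1$. Finally, let $Z=\{1,-1\}$ and put $v=(1-x)/(1+x)$. Then $R_1=a_1/v-(-1)^Na_{-1}v$ and $\dd u/\sinh u=\dd v/v$. Hence $e_2'=(-1)^Na_1a_{-1}$, both for $\mu$ and for $\check\mu$. \qed

\section{Proof of Theorem~\ref{thm:3}}

Write $a=a_1$ and $\dd\nu=|1-\xi|^{2a}\dd m$. Normalize $\mu$ so that $g(1)=1$.

\begin{lemma}\label{lem:mid}
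For $0\le x<1$ and large $n$,
\[
h_N^2(x)\le C\left(1-x+\frac1{N(1-x)}+\omega^2(1/N)\right).
\]
\end{lemma}

\begin{proof}
Let $J$ be a closed arc centered at $1$ on which $\dd\mu=g\,\dd\nu$. Extend $g$ continuously from $J$ to $\T$ by a constant. Let $k=\lfloor n/5\rfloor$. By Jackson's theorem there is a trigonometric polynomial $\tau$ of degree at most $k$ with $|\tau\sqrt g-1|\le C\omega(1/N)$.

Let $\Phi_k$ be the monic orthogonal polynomial for $\nu$, and put $\Theta=(1-z)^a\Phi_k^*$. Since $\Theta$ lies in the Hardy space $H^2$ and $\Theta(0)=1$, Lemma~\ref{lem:rh}(c) gives $\int|\Theta-1|^2\dd m=\cO(1/N)$. Apply Lemma~\ref{lem:test} to
\[
r(z)=\sqrt{1-x^2}\,\frac{(1-x^kz^k)^2}{1-xz}\,\Phi_k^*(z)\,z^k\tau(z).
\]
Outside $J$ we have $|r|^2+\mathsf P_x\le C(1-x)$, again by Lemma~\ref{lem:rh}(c). So $\T\setminus J$ contributes $\cO(1-x)$. On $J$,
\[
|r|\sqrt w=\sqrt{\mathsf P_x}\,|\Theta|\,\big(1+\cO(x^k+\omega(1/N))\big).
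\]
Since $\mathsf P_x\le2/(1-x)$, the arc $J$ contributes $\cO\big(1/(N(1-x))+x^{2k}+\omega^2(1/N)\big)$. It remains to note that $x^{2k}\le1/(2k(1-x))$.
\end{proof}

\begin{lemma}\label{lem:inner}
If $\mu$ is regular and $T>0$, then $\sqrt{1-h_N^2(e^{-t/N})}=(1+o(1))f_a(t)$ uniformly for $0<t\le T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rh}(b,c), $N^{-a}\varphi_N(e^{-t/N};\nu)\to\frac12e^{-t/2}(i_+-i_-)(t)$ locally uniformly in $\mathbb C$. Together with \eqref{hK} and \eqref{inner}, this gives
\begin{equation}\label{model}
K_n^\pm(e^{-t/N};\nu)=(1+o(1))N^{2a+1}\mathcal K^\pm(t),\qquad\mathcal K^\pm:=\frac{e^{-t}i_+i_-}{4t}(1\pm H_a),
\end{equation}
uniformly on bounded subsets of $(0,\infty)$. The functions $\mathcal K^+$ and $t^{-2}\mathcal K^-$ are continuous and positive on $[0,\infty)$.

For a regular measure, $\kappa_n=\kappa_0\prod_{j<n}(1-\alpha_j^2)^{-1/2}=e^{o(n)}$, and so $\sum_{j<n}|\alpha_j|=o(n)$. Then \eqref{rec} gives $\|\varphi_n\|_\infty\le e^{o(n)}$. Consequently, the uniform norm of any $p\in\cP_n$ is at most $e^{o(n)}$ times its $L^2$ norm. Both $\mu$ and $\nu$ are regular.

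Fix $\eta\in(0,1/2)$ and let $k=\lfloor\eta n\rfloor$. Multiplication by $((1+z)/2)^k$ maps $\cP_j^\pm$ into $\cP_{j+k}^\pm$. This factor is bounded by $1$ on $\T$, and it is at least $x^{k/2}$ at $x\in(0,1)$. It is exponentially small outside a fixed arc around $1$ on which $\mu$ and $\nu$ agree within a factor $1+\eta$. Multiplying extremal polynomials by it, we obtain for large $n$
\[
\frac{x^k}{1+2\eta}K_{n-k}^\pm(x;\nu)\le K_n^\pm(x;\mu)\le\frac{1+2\eta}{x^k}K_{n+k}^\pm(x;\nu).
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that \eqref{model} also holds for $\mu$. The lemma now follows from \eqref{hK}.
\end{proof}

For $T\ge1$ put
\[
\mathcal D_n(T):=\frac2\pi\int_0^{e^{-T/N}}\frac{1-\sqrt{1-h_N^2(x)}}{1-x^2}\,\dd x,\qquad
\cC_T:=\frac1\pi\left(\log\frac2T+\int_0^T\frac{f_a(t)}t\,\dd t\right).
\]
Then $\cC_T$ decreases to $\cC(a)$ as $T\to\infty$. Note that $h^2/2\le1-\sqrt{1-h^2}\le h^2$. By \eqref{half} and Lemma~\ref{lem:mid},
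\[
\E_n^+(\mu)\ge\frac1\pi\log\coth\frac1{2N}-\mathcal D_n(1)\ge\frac1\pi\log N-C\big(1+\omega^2(1/N)\log N\big).
\]
The measure $\mu$ is doubling near $\pm1$, so \eqref{doubling} completes the proof of (i).

If $\mu$ is regular, then Lemma~\ref{lem:inner} yields, for each fixed $T$,
\begin{equation}\label{defect}
\E_n^+(\mu)=\frac1\pi\log N+\cC_T-\mathcal D_n(T)+o(1).
\end{equation}
Suppose that $\alpha_n\to0$. Then $b_N\to0$, and hence $h_N\to0$, locally uniformly in the unit disk by \eqref{rec}. For every $x_0\in(0,1)$, Lemma~\ref{lem:mid} then gives
\[
\mathcal D_n(T)\le o(1)+C\big(1-x_0+1/T+\omega^2(1/N)\log N\big).
\]
Letting $x_0\to1$ and $T\to\infty$ proves (ii).

Since $\mathcal D_n(T)\ge0$, formula \eqref{defect} for $\mu$ and $\check\mu$ gives $\limsup\mathcal R_n\le0$. If $\mathcal R_n\to0$, it also gives $\lim_T\limsup_n\mathcal D_n(T)=0$, and therefore $\int_0^{1/2}h_N^2\,\dd x\to0$. By the Schwarz--Pick lemma, $|h_N(z)|\le|1-z^2|/(1-|z|^2)$, so the functions $h_N$ form a normal family in the disk. Hence $\alpha_{n-1}=-h_N(0)\to0$. This proves (iii). \qed

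\section{Proof of Theorem~\ref{thm:4}}

\emph{Proof of \textup{(a)}.} We take $w=|Q|^{-2}$, where $Q$ is even and $|Q-1|\le1/2$. Then $\check\mu=\mu$. Subtracting from \eqref{master} the same formula for $m$, we get
\begin{equation}\label{lin}
\E_n(\mu)-\E_n(m)=2\mathcal Lv_N+\cO\big(\|v_N\|^2+\|v_N\|/N+\delta+\delta^2\log N\big).
\end{equation}
Since $\E_n(m)$ has the expansion \eqref{wilkins}, it suffices to show that this difference is not a polynomial in $1/N$ up to $o(\delta_s(N))$.

If $s$ is an odd integer, let
\[
Q(z)=1+c\sum_{k\ge1}2^{-ks}\big(z^{2^k}-1\big)^s,\qquad c=2^{-s-1}.
\]
Suitable partial sums satisfy \eqref{ql}, so $w\in\Lambda^s$. In Lemma~\ref{lem:v} we have $R=0$ and $\gamma_N=c\log_2N+\cO(1)$. Hence \eqref{lin} equals $4c\,\mathcal L(t^s)N^{-s}\log_2N+\cO(N^{-s})$. This suffices, since $\mathcal L(t^s)\ne0$ by Lemma~\ref{lem:F}.

For other $s$, fix an odd integer $L>\max\{s,2\}$ and let
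\[
Q(z)=1+\sum_{k\ge k_0}\lambda_k^{-s}\big(z^{\lambda_k}-1\big)^L,\qquad\lambda_k=2^{k^2},
\]
with $k_0$ large. Again $w\in\Lambda^s$. Fix an integer $M\ge4L$. Take $N=M\lambda_k$, and let $q$ be the partial sum up to the index $k$. Then $\delta=o(N^{-s})$ as $k\to\infty$. For $j\le k$, the $j$-th term of $q(e^{\pm t/N})$ is $\cO\big(N^{-s}(\lambda_j/N)^{L-s}|t|^Le^{\operatorname{Re}t/4}\big)$ on $\Omega$. Also, $q(e^{-t/N})$ is bounded away from zero on $\Omega$ and tends to $1$ on bounded sets. Therefore
\[
N^sv_N\to v^{(M)}:=M^s\big((e^{t/M}-1)^L-(e^{-t/M}-1)^L\big)\quad\text{in }X .
\]
Thus $2\mathcal Lv^{(M)}$ is a limit point of $N^s(\E_n(\mu)-\E_n(m))$. It is positive by Lemma~\ref{lem:F}, and it is $\cO(M^{s-L})$. So there are infinitely many finite limit points. This is impossible for a sequence of the form $N^s\Pi(1/N)+o(1)$.

\medskip
\emph{Proof of \textup{(b)} and \textup{(c)}.} The function $\phi(z)=\cos\log\frac{1-z}{1+z}$ is bounded by $3$ in the unit disk. Its Fej\'er mean $\phi_N$ of degree $\lfloor N/4\rfloor$ satisfies $|\phi_N|\le3$ and $|\phi_N(z)-\phi(z)|\le12N^{-1}(1-|z|)^{-2}$. Put
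\[
p_N(z):=\phi_N(z)\Big(\frac{1+z}2\Big)^{\lfloor N^{1/7}\rfloor}\big(1-z^{\lfloor N/8\rfloor}\big).
\]
For large $N$, $\deg p_N\le N/2$. On $\T$,
\begin{equation}\label{pN}
|p_N(\xi)|\le C\min\{1,N|1-\xi|\}\exp\big(-cN^{1/7}|1-\xi|^2\big).
\end{equation}
Let $N_1$ be large and $N_{k+1}\ge N_k^{14}$. The intervals $(N_k^{-1},N_k^{-1/14})$ are then disjoint, and \eqref{pN} shows that $\sum_k|p_{N_k}|$ is bounded on $\T$ by an absolute constant. Take numbers $\epsilon_k$ with $c_1(\log N_k)^{-1/2}\le\epsilon_k\le\epsilon_*$, where $c_1>0$ and $\epsilon_*$ is a small absolute constant. The polynomials
\[
q_k(z):=1+\sum_{j\le k}\epsilon_jz^{N_j}p_{N_j}(1/z)
\]
then satisfy $q_k(1)=1$ and $|q_k-1|\le1/4$ in the closed disk. Let $w=\lim_k|q_k|^{-2}$. Then $1/2\le w\le2$. By \eqref{pN} and the analogous bounds for derivatives, $w\in C^\infty(\T\setminus\{1\})$.

Let $N=N_k$ and $I_k=[1-N^{-1/6},1-N^{-1/3}]$. For the measure $|q_k|^{-2}\dd m$,
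\[
b_N(z)=\frac{\epsilon_kp_N(z)+z^Nq_{k-1}(1/z)}{q_{k-1}(z)+\epsilon_kz^Np_N(1/z)}.
\]
Consider the disks $|z-x|\le(1-x)/2$ with $x\in I_k$. There the two terms that contain $z^N$ are $\cO(|z|^{N/2})=o(\epsilon_k)$, and $p_N=\phi+o(1)$. By Bernstein's inequality, $q_{k-1}=1+\cO(N_{k-1}N^{-1/6})=1+o(1)$. So $b_N=\epsilon_k(\phi+o(1))$ on these disks, and Cauchy's estimate gives
\begin{equation}\label{hbad}
h_{N_k}(x)=\epsilon_k\Big(2\sin\log\frac{1-x}{1+x}+o(1)\Big)\quad\text{uniformly on }I_k .
\end{equation}
On $I_k$, the function $h_{N_k}$ depends continuously on finitely many moments of the measure. Moreover, $\|p_N\|_{L^1(m)}\to0$ by \eqref{pN}. Hence \eqref{hbad} also holds for $\dd\mu=w\,\dd m$, provided that each $N_j$ is large enough in terms of its predecessors. It follows that there is a $c_2>0$ such that, for every fixed $T$ and all large $k$,
\begin{equation}\label{big}
\mathcal D_{N_k-1}(T)\ge\frac1\pi\int_{I_k}\frac{h_{N_k}^2(x)}{1-x^2}\,\dd x\ge c_2\epsilon_k^2\log N_k .
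\end{equation}

For (c), take $\epsilon_k=\epsilon_*$. By Lemma~\ref{lem:comp} with $\nu=m$, the interval $[e^{-1/N},1]$ contributes $\cO(1)$ to $\E_n^+(\mu)$ and to $\E_n^+(\check\mu)$. So \eqref{big} gives $\E_n(\mu)\le(2/\pi-c_2\epsilon_*^2)\log N+\cO(1)$ for $N=N_k$.

For (b), take $\epsilon_k=\omega(1/N_k)$, with the $N_k$ chosen from a sequence along which $\omega^2(1/N)\log N\ge c_1^2$. Make them so sparse that also $\epsilon_{k+1}\le\epsilon_k/2$ and $\epsilon_{k+1}N_{k+1}\ge2\epsilon_kN_k$. Suppose that $\delta=|\xi-\xi'|$ lies in $(1/N_{k+1},1/N_k]$. Bernstein's inequality and the concavity of $\omega$ give
\[
|w(\xi)-w(\xi')|\le C\big(\delta N_k\epsilon_k+\epsilon_{k+1}\big)\le2C\omega(\delta).
\]
So $w\in H^\omega$. Apply \eqref{defect} to $\mu$ and $\check\mu$, use \eqref{big}, and let $T\to\infty$. We obtain
\[
\liminf_{n\to\infty}\Big(\E_n(\mu)-\frac2\pi\log N\Big)\le A_0-c_2c_1^2<A_0 ,
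\]
which finishes the proof. \qed

\end{document}
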